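\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Trading $1$-handles for contact surgeries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding and Geiges that a $1$-handle
in a contact surgery diagram may be traded for a contact $(+1)$-surgery
along a Legendrian unknot. The only classification result we need is the
one on which the definition of contact surgery rests. We also give direct
proofs of their theorems on long and loose Legendrian knots.
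\end{abstract}

\maketitle

\section{Introduction}
Ding and Geiges \cite{dige09} developed a calculus of handle moves for
contact surgery diagrams; a complete set of moves has recently been found
by Kegel, Stenhede and V\'ertesi~\cite{ksv26}. The main theorem on handle
moves in \cite{dige09}, Theorem~4 there, says that each $1$-handle in one
of Gompf's diagrams \cite{gomp98} can be replaced by a contact
$(+1)$-surgery along an unknot. The only earlier proofs known to us are
the two in that paper. Both introduce a cancelling pair of surgeries,
isotope a push-off to a meridian by convex surface theory, and cancel a
$1$-handle against a $2$-handle. In addition, the first uses the
classification of long Legendrian unknots, and hence the theorems of
Eliashberg and Cerf on the $3$-ball. The second uses handle slides and
the light bulb trick.

The proof in Sections \ref{section:cores} and \ref{section:handles}
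needs none of these steps. Perform either operation on the $y$-axis in
$\R^3$ and add a point at infinity. In both cases the axis closes up to a
Legendrian circle whose exterior is a tight solid torus, with the same
boundary data. There is only one such solid torus, so the identification
of the two circles extends to a contactomorphism. A neighbourhood of the
circle contains all the strands, and it contains the point at infinity.
The contactomorphism therefore respects the strands and has compact
support, so it can be inserted into any diagram.

The other two theorems of \cite{dige09} are the applications to long and
to loose Legendrian knots. We reprove these in Sections
\ref{section:long} and~\ref{section:loose}, where our debt to earlier
work is greater. For long knots we merely add a cut-off to an observation
of Fern\'andez, Mart\'inez-Aguinaga and Presas~\cite{fmp20}. For loose
knots we follow the strategy of Dymara~\cite{dyma04}, and so avoid
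surgery presentations and Eliashberg's classification of overtwisted
contact structures. No result of \cite{dige09} is used below. Its
remaining moves, such as the second Kirby move, are not reproved.

Our reference for basic contact topology is~\cite{geig08}. Contact
structures are cooriented. On $\R^3$ we take $\xist=\ker(dz+x\,dy)$, and
we write $\ell$ for the $y$-axis. The Cayley transform
\[ \psi(x,y,z)=\frac{(2(y-ix),\,1-w)}{1+w},\qquad
   w=x^2+y^2-i(4z+2xy), \]
identifies $\R^3$ with the complement of $\infty:=(0,-1)$ in
$S^3\subset\C^2$. It pulls back the standard contact form
$\operatorname{Im}(\bar z_1\,dz_1+\bar z_2\,dz_2)$ to
$8|1+w|^{-2}(dz+x\,dy)$. Under this identification $\ell\cup\{\infty\}$
is the Legendrian great circle $C=S^3\cap\R^2$.

\section{Legendrian circles in $S^1\times S^2$}
\label{section:cores}
In this section we prove the extension lemma behind the main theorem.

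Let $N$ be the solid torus $\{x^2+z^2\leq 1\}$ in
$(\R^3,\xist)/(y\sim y+1)$. A {\em standard neighbourhood\/} $\nu K$ of a
Legendrian knot $K$ is the image of a contact embedding of $N$ that takes
the core to~$K$. Such neighbourhoods can be chosen arbitrarily thin. The
boundary of $\nu K$ is convex with two dividing curves. Each of them
represents the contact longitude $\lambda$ and meets the meridian $\mu$
once.

To perform {\em contact $(+1)$-surgery\/} along $K$, one removes $\nu K$,
perturbs the boundary slightly so that the characteristic foliations
match, and glues in a copy of $N$ with meridian $\mu+\lambda$. This is
well defined \cite{dige01} because of the following theorem of
Kanda~\cite{kand97}, see also \cite[Prop.~4.3]{hond00}.

\begin{thm}
\label{thm:torus}
Let $\xi,\xi'$ be tight contact structures on a solid torus $V$ that
agree near~$\partial V$. If $\partial V$ is convex with two dividing
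curves, each meeting a meridian once, then $\xi$ and $\xi'$ are isotopic
by an isotopy fixed near~$\partial V$.
\end{thm}

Call a standard neighbourhood $\nu K$ in a closed contact $3$-manifold
$X$ {\em balanced\/} if $X\setminus\Int(\nu K)$ is a tight solid torus in
which the meridian of $\nu K$ bounds a disc.

\begin{lem}
\label{lem:extend}
Any contactomorphism between balanced neighbourhoods $\nu K\subset X$ and
$\nu K'\subset X'$ extends to a contactomorphism $X\to X'$.
\end{lem}

\begin{proof}
The given map takes $\mu$ to $\pm\mu'$. These curves are also the
meridians of the complementary solid tori $V$ and $V'$, so the map
extends to a diffeomorphism $X\to X'$. Each dividing curve on
$\partial V$ meets $\mu$ once. Now apply Theorem~\ref{thm:torus} to the
contact structure of $V$ and the one pulled back from~$V'$.
\end{proof}

Let $X_h$ be the manifold obtained from $(S^3,\xist)$ by attaching a
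$1$-handle. Let $X_s$ be the one obtained by contact $(+1)$-surgery along
a Legendrian unknot $U$ with $\tb(U)=-1$. Both are diffeomorphic to
$S^1\times S^2$.

\begin{lem}
\label{lem:balanced}
In $X_h$ and in $X_s$, every standard neighbourhood of a Legendrian knot
smoothly isotopic to $S^1\times\{*\}$ is balanced.
\end{lem}

\begin{proof}
The exterior of such a knot is a solid torus with the required meridian.
So it is enough to know that $X_h$ and $X_s$ are tight. This holds for
$X_h$, which is Stein fillable.

Since $\tb(U)=-1$, the curve $\mu+\lambda$ is the Seifert longitude
of~$U$. It bounds a disc in the exterior of $U$, which is a solid torus
in the tight~$S^3$. Thus the copy of $N$ glued in by the surgery is
balanced. By Lemma~\ref{lem:extend}, $X_s$ is contactomorphic to $X_h$,
and hence tight.
\end{proof}

\begin{rem}
The tightness of $X_s$ is due to Ding, Geiges and Stipsicz~\cite{dgs04}.
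Extending a contactomorphism across a tight solid torus is a familiar
device, see \cite{etho01}; it also appears in the treatment of long knots
in~\cite{dige09}. For the finer classification of the above knots up to
Legendrian isotopy, which we do not need, see~\cite{cdl13}.
\end{rem}

\section{Trading $1$-handles for $(+1)$-surgeries}
\label{section:handles}
A {\em tube\/} around a Legendrian arc is a contact embedding of a
neighbourhood of an interval in $\ell$ that maps the interval onto the
arc. By the Legendrian neighbourhood theorem, tubes exist and may be
prescribed near the ends of the arc. A {\em bundle\/} is the image under
a tube of finitely many of the lines
\[ \ell_c=\{x=0,\ z=c\},\qquad |c|\text{ small}. \]
In a front diagram, the push-offs of an arc in the $z$-direction form a
bundle.

A link in Gompf's {\em standard form\/} \cite[Section~2]{gomp98} is given
by a Legendrian tangle in a box, whose ends run horizontally into pairs
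of balls. Each pair is the attaching region of a $1$-handle, and the
strands ending on it continue over the handle as a bundle.

We first compare two local models. Let $R_h$ be $(\R^3,\xist)$ with a
$1$-handle attached along small balls around $(0,\pm1,0)$. Let $\ell_h$
be the Legendrian line formed by the two unbounded pieces of $\ell$ and
an arc running over the handle. The strands passing over the handle are
the lines $\tau(\ell_c)$, where $\tau$ is a tube around $\ell_h$ that
equals the inclusion outside a compact set. Let $R_s$ be the result of
contact $(+1)$-surgery on $(\R^3,\xist)$ along a standard Legendrian
meridian $U$ of~$\ell$, so that $\tb(U)=-1$.

\begin{prop}
\label{prop:local}
There is a contactomorphism $\Phi\co R_h\to R_s$ that equals the identity
outside a compact set and takes $\tau(\ell_c)$ to $\ell_c$ for all
sufficiently small~$|c|$.
\end{prop}

\begin{proof}
Adding the point $\infty$ turns $R_h$ into $X_h$ and $R_s$ into~$X_s$.
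For a sufficiently thin standard neighbourhood $\nu C\subset S^3$ of
$C=\ell\cup\{\infty\}$ we have two contact embeddings
\[ \tau\co\nu C\longrightarrow X_h,\qquad
   \iota\co\nu C\longrightarrow X_s. \]
The first is the tube, extended by the identity near~$\infty$. The second
is the inclusion.

The knot $\tau(C)$ runs once over the handle, and $\iota(C)$ is a
meridian of the topologically $0$-framed unknot~$U$. So each is smoothly
isotopic to $S^1\times\{*\}$. By Lemmas \ref{lem:balanced}
and~\ref{lem:extend}, the map $\iota\circ\tau^{-1}$ extends to a
contactomorphism $\Phi\co X_h\to X_s$. Since $\infty$ is an interior
point of $\nu C$, this map is the identity near~$\infty$. Finally, $\nu C$
contains $\ell_c$ for all small $|c|$, and $\Phi\circ\tau=\iota$
on~$\nu C$.
\end{proof}

We can now prove the main theorem \cite[Thm.~4]{dige09}. In
\cite{dige09} the arcs in the statement are drawn around the outside of
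the box; any choice will do.

\begin{thm}
\label{thm:main}
Consider a Legendrian link diagram in standard form, with any number of
$1$-handles and of strands. Join each pair of balls by a Legendrian arc
that prolongs the horizontal strands, the arcs being disjoint from each
other and from the tangle. Form a second diagram as follows: delete the
balls, connect the loose ends by bundles along these arcs, and encircle
each bundle by a standard Legendrian meridian with contact surgery
coefficient~$+1$.

Then the ambient manifolds of the two diagrams are related by a
contactomorphism that takes link to link. In particular, surgery along
the two links, with the same coefficients relative to the contact
framing, yields contactomorphic manifolds.
\end{thm}

\begin{proof}
We may make the bundles thinner at any stage, since this changes both
links by a Legendrian isotopy.

Fix a handle, and use the coordinates of the tube around its arc.
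Conjugating with the contact dilation $(x,y,z)\mapsto(sx,sy,s^2z)$, for
small $s>0$, we scale down the two models and the map $\Phi$ until $\Phi$
is the identity outside a small ball in the tube.

In the first diagram, shrink the two attaching balls and slide them along
the arc to their positions in the scaled model~$R_h$, drawing out the
strands behind them. This is a contact isotopy, obtained by cutting off
the contact vector fields $\pm\partial_y$, so it does not affect the
manifold or the link. In the second diagram, move the meridian to its
position in the scaled model~$R_s$.

Do this for every handle. The two diagrams now agree outside disjoint
balls, one in each tube, and inside these balls they show the two models.
Once the bundles are thin enough, the copies of $\Phi$ take strands to
strands. Extended by the identity, they give the required
contactomorphism. It preserves contact framings, and hence carries
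contact surgeries along one link to those along the other.
\end{proof}

\section{Long knots and the point at infinity}
\label{section:long}
A {\em long Legendrian knot\/} is an oriented Legendrian line $K$ in
$(\R^3,\xist)$ that coincides with $\ell$ outside a compact set.
Isotopies are required to be stationary outside a compact set. The
{\em completion\/} of $K$ is the oriented Legendrian knot
$K\cup\{\infty\}\subset S^3$. Thus long knots are the same as Legendrian
knots in $S^3$ that agree with $C$ near~$\infty$.

\begin{lem}
\label{lem:straighten}
Let $K_t$, $t\in[0,1]$, be a family of Legendrian knots, each passing
through the origin of a Darboux chart in the direction of~$\partial_y$.
The family can be deformed inside the chart, through such families, until
all its members agree with $\ell$ on a fixed neighbourhood of the origin.
If $K_0$ and $K_1$ already agree with $\ell$ near the origin, they need
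not be moved.
\end{lem}

\begin{proof}
For all small $\delta>0$, the cube $|x|,|y|,|z|<\delta$ meets each $K_t$
in a single arc
\[ x=-f_t'(y),\quad z=f_t(y),\quad |y|<\delta, \]
where $f_t=O(|y|^3)$ and $f_t'=O(y^2)$ uniformly in~$t$. Choose a
function $\chi$ supported in $(-1,1)$ and equal to $1$ near~$0$. Replace
$f_t$ by $(1-s\chi(y/\delta))f_t$, $s\in[0,1]$. These functions and their
first derivatives are $O(\delta^2)$. So for small $\delta$ the new arcs
stay in the cube, and the knots remain embedded. A knot with $f_t=0$ is
not moved.
\end{proof}

The next result is \cite[Thm.~5]{dige09}, which answered a question of
Fuchs and Tabachnikov~\cite{futa97}. The normalisation by unitary
matrices comes from \cite{fmp20}, see also \cite[Section~2]{mart26},
where long knots are defined by fixing only a point and a tangent vector.

\begin{thm}
Completion induces a bijection from the Legendrian isotopy classes of
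long Legendrian knots to those of oriented Legendrian knots in
$(S^3,\xist)$.
\end{thm}

\begin{proof}
A point $p$ of an oriented Legendrian knot $K\subset S^3$ and the unit
tangent vector of $K$ at $p$ form a unitary basis of~$\C^2$. So there is
a unique $A\in\mathrm{U}(2)$ such that $A$ takes $\infty$ to $p$, and the
unit tangent vector of $C$ at $\infty$ to that of~$K$. The group
$\mathrm{U}(2)$ is connected and acts by contactomorphisms, so $K$ is
Legendrian isotopic to $A^{-1}K$. Apply Lemma~\ref{lem:straighten} to
$A^{-1}K$ in the chart $-\psi$, which is centred at $\infty$ and has $C$
as its $y$-axis. The result is a completion. This proves surjectivity.

Now let $K_t$ be a Legendrian isotopy between two completions. Choose a
smooth path $p_t\in K_t$ with $p_0=p_1=\infty$. The corresponding
matrices satisfy $A_0=A_1=I$, so $A_t^{-1}K_t$ is an isotopy between the
same two knots. Lemma~\ref{lem:straighten} turns it into an isotopy of
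long knots. This proves injectivity.
\end{proof}

\section{Knots in the complement of an overtwisted disc}
\label{section:loose}
We close with \cite[Thm.~6]{dige09}. Dymara \cite{dyma04} had treated the
case of a trivial plane bundle~$\xi$. A more general statement was later
derived from an $h$-principle by Cahn and Chernov~\cite{cach14}. Write
$S_\pm$ for the two stabilisations. Like Dymara, we combine two known
facts.

\begin{itemize}
\item[(S)] Smoothly isotopic oriented Legendrian knots in a contact
$3$-manifold have Legendrian isotopic stabilisations. See
\cite[Thm.~4.4]{futa97} for $\R^3$, and \cite[Thm.~1]{dige11} in general.
\item[(D)] Let $\sigma'$ be the Legendrian connected sum of an oriented
Legendrian curve $\sigma$ with the boundary of an overtwisted disc
disjoint from it. Then $\sigma$ is Legendrian isotopic to $S_+\sigma'$ or
to $S_-\sigma'$, according to the orientation chosen on that boundary, by
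an isotopy supported near the disc and the connecting band. See
\cite{dyma04} and \cite[Section~2]{mnps13}.
\end{itemize}

\begin{thm}
Let $L_0,L_1$ be oriented Legendrian knots in a closed, connected contact
$3$-manifold $(M,\xi)$, both disjoint from an overtwisted disc~$\Delta$.
Suppose that
\begin{itemize}
\item[(i)] with their contact framings they are framed isotopic, and
their knot type carries infinitely many framed isotopy classes;
\item[(ii)] they are homotopic through Legendrian immersions, and their
class of framed immersions contains infinitely many Legendrian regular
homotopy classes.
\end{itemize}
Then $L_0$ and $L_1$ are Legendrian isotopic.
\end{thm}

\begin{proof}
(1) We first make the knots share a segment. Let $K_t$ be a smooth
isotopy from $L_0$ to $L_1$, and $p_t\in K_t$ a path, which we may assume
to avoid~$\Delta$. Put $p=p_0$. Choose a contact isotopy $\phi_t$
supported away from $\Delta$ with $\phi_t(p)=p_t$, and replace $K_t$ by
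$\phi_t^{-1}(K_t)$. Then all $K_t$ pass through~$p$. Rotate the new $L_1$
about $p$ and apply Lemma~\ref{lem:straighten}, so that it agrees with
$L_0$ near~$p$. So far $L_1$ has only undergone a Legendrian isotopy in
$M\setminus\Delta$.

The tangent directions of the $K_t$ at $p$ form a loop in $S^2$, which is
contractible. We can therefore alter the smooth isotopy so that it is
stationary near~$p$. Choose a Darboux cube $Q=[-3,3]^3$ around $p$,
disjoint from $\Delta$, that meets every $K_t$ exactly in the $y$-axis.
Join $\Delta$ to $(3,0,0)$ by an arc $a$ outside $Q\cup L_0\cup L_1$. A
smooth isotopy fixed on $Q\cup L_0\cup L_1$ shrinks $\Delta\cup a$ into
any neighbourhood of $(3,0,0)$. So we may assume that all $K_t$ avoid
$\Delta\cup a$.

Let $V$ be the union of the slab $\{|y|<1\}\cap\Int Q$ with a thin open
neighbourhood of $\Delta\cup a$. Put
\[ T=\{|x|,|z|<1\}\subset Q,\qquad
   W=T\cup\bigl(M\setminus(Q\cup\overline V)\bigr). \]
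Then $W$ is open and contains all the knots~$K_t$.

(2) By (S), the knots $S_+^kS_-^mL_0$ and $S_+^lS_-^nL_1$ are Legendrian
isotopic in $W$ for some $k,m,l,n$. We compare these exponents as
in~\cite{dige09}. Twisting the framing gives a transitive $\Z$-action on
the framed isotopy classes within the knot type. This set is infinite, so
the action is free. Each stabilisation acts as $-1$, and so (i) gives
$k+m=l+n$.

By the $h$-principle for Legendrian immersions
\cite[Section~6.3]{geig08}, Legendrian regular homotopy classes
correspond to free homotopy classes of loops in the circle bundle
of~$\xi$. Adding fibres gives a transitive $\Z$-action on the classes
lying over the free homotopy class of~$L_0$, and $S_\pm$ acts as~$\pm1$.
By (ii) this action is free as well, and $k-m=l-n$. Hence $SL_0$ and
$SL_1$ are Legendrian isotopic in~$W$, where $S=S_+^kS_-^m$.

(3) It remains to cancel~$S$. Let $\sigma=L_0\cap V=L_1\cap V$ be the
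segment $|y|<1$ of the axis. Apply (D) to $k+m$ disjoint parallel copies
of $\Delta$ in the connected set~$V$. We obtain an arc
$\sigma'\subset V$, equal to $\sigma$ near its ends, such that $\sigma$
is Legendrian isotopic to $S\sigma'$ with compact support in~$V$. Put
$L_i'=(L_i\setminus\sigma)\cup\sigma'$. Then $L_i$ is Legendrian isotopic
to~$SL_i'$.

We claim that there is a contact embedding $j\co W\to M$ with
$j(L_i)=L_i'$ for $i=0,1$. Choose a function $0<g(y)\leq1$ with
$|g'|\leq1$ that equals $1$ near $y=\pm3$ and a small constant
$\varepsilon$ for $|y|\leq1$. The map
\[ (x,y,z)\longmapsto(gx-g'z,\ y,\ gz) \]
embeds $T$ in $Q$, fixes the axis, and pulls back $dz+x\,dy$ to
$g\,(dz+x\,dy)$. On $|y|\leq1$, compose it with a tube around $\sigma'$
that is the identity near $y=\pm1$. For small $\varepsilon$ the
composition is defined and sends $T\cap\{|y|<1\}$ into~$V$. The rest of
$T$ goes into $Q\setminus V$. Extending by the identity on $W\setminus T$
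gives~$j$.

The image under $j$ of the isotopy from (2) is a Legendrian isotopy from
$SL_0'$ to~$SL_1'$. Thus $L_0$ and $L_1$ are Legendrian isotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cach14}
P.~Cahn and V.~Chernov,
Loose Legendrian and pseudo-Legendrian knots in $3$-manifolds,
arXiv:1405.5725.

\bibitem{cdl13}
F.~Chen, F.~Ding and Y.~Li,
Legendrian torus knots in $S^1\times S^2$,
arXiv:1310.1535.

\bibitem{dige01}
F.~Ding and H.~Geiges,
Symplectic fillability of tight contact structures on torus bundles,
{\it Algebr. Geom. Topol.} {\bf 1} (2001), 153--172.

\bibitem{dige09}
F.~Ding and H.~Geiges,
Handle moves in contact surgery diagrams,
{\it J. Topol.} {\bf 2} (2009), 105--122; arXiv:0805.3288.

\bibitem{dige11}
F.~Ding and H.~Geiges,
Neighbourhoods and isotopies of knots in contact $3$-manifolds,
arXiv:1012.1721.

\bibitem{dgs04}
F.~Ding, H.~Geiges and A.~I.~Stipsicz,
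Surgery diagrams for contact $3$-manifolds,
{\it Turkish J. Math.} {\bf 28} (2004), 41--74.

\bibitem{dyma04}
K.~Dymara,
Legendrian knots in overtwisted contact structures,
arXiv:math/0410122.

\bibitem{etho01}
J.~B.~Etnyre and K.~Honda,
Knots and contact geometry I: torus knots and the figure eight knot,
{\it J. Symplectic Geom.} {\bf 1} (2001), 63--120.

\bibitem{fmp20}
E.~Fern\'andez, J.~Mart\'inez-Aguinaga and F.~Presas,
The homotopy type of the contactomorphism groups of tight contact
$3$-manifolds, part~I,
arXiv:2012.14948.

\bibitem{futa97}
D.~Fuchs and S.~Tabachnikov,
Invariants of Legendrian and transverse knots in the standard contact
space,
{\it Topology} {\bf 36} (1997), 1025--1053.

\bibitem{geig08}
H.~Geiges,
{\it An Introduction to Contact Topology},
Cambridge University Press, 2008.

\bibitem{gomp98}
R.~E.~Gompf,
Handlebody construction of Stein surfaces,
{\it Ann. of Math. (2)} {\bf 148} (1998), 619--693.

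\bibitem{hond00}
K.~Honda,
On the classification of tight contact structures~I,
{\it Geom. Topol.} {\bf 4} (2000), 309--368.

\bibitem{kand97}
Y.~Kanda,
The classification of tight contact structures on the $3$-torus,
{\it Comm. Anal. Geom.} {\bf 5} (1997), 413--438.

\bibitem{ksv26}
M.~Kegel, E.~Stenhede and V.~V\'ertesi,
A contact version of Kirby's theorem,
arXiv:2605.27126.

\bibitem{mart26}
J.~Mart\'inez-Aguinaga,
Families of knots that cannot be made Legendrian parametrically,
arXiv:2609.18492.

\bibitem{mnps13}
E.~Murphy, K.~Niederkr\"uger, O.~Plamenevskaya and A.~I.~Stipsicz,
Loose Legendrians and the plastikstufe,
{\it Geom. Topol.} {\bf 17} (2013), 1791--1814.

\end{thebibliography}

\end{document}
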